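\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Generalized quadrangles of even order]{Short proofs of two theorems on generalized quadrangles of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two known theorems on finite generalized quadrangles of even order. The first, conjectured by Payne and proved by Feng on the basis of work of Ott, says that every skew translation quadrangle of even order is a translation quadrangle. We obtain it by summing one quadratic form over the elation group in two ways. The second, conjectured by Ghinelli and proved independently by Feng and by Ott, says that no automorphism group of a quadrangle of even order is regular on points. We obtain it from one exact trace formula and the solvability of groups of odd order.
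\end{abstract}

\maketitle

\section{Introduction}

A finite point-line geometry $\cS$ is a generalized quadrangle of order $(s,t)$ if its lines have $s+1$ points, its points lie on $t+1$ lines, two points lie on at most one line, and a point off a line is collinear with exactly one point of that line. Order $s$ means order $(s,s)$. The standard reference is \cite{FGQ}.

Let $P$ be a point of $\cS$. An automorphism group $G$ is an elation group with base point $P$ if it fixes all lines on $P$ and is regular on the points not collinear with $P$. Those elements of $G$ that fix all points collinear with $P$ are called symmetries about $P$. One calls $\cS$ a skew translation generalized quadrangle if it has an elation group containing a group of $t$ symmetries about the base point, and a translation generalized quadrangle if it has an abelian elation group.

Payne \cite{Payne} conjectured in 1975 that skew translation quadrangles of even order $s$ are translation quadrangles. Bamberg, Glasby and Swartz \cite{BGS} settled the case $s=8$, and Ott \cite{Ott1} the case where $s$ is not a square. Ott's argument has four steps, which successively constrain the derived and Frattini subgroups of the elation group. Feng \cite{Feng} proved the full conjecture by giving a new proof of the second step and importing the other three. K.~Thas \cite{Thas} gave a geometric alternative to the last part of Ott's argument, which also relies on the earlier parts.

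Ghinelli \cite{Ghinelli} conjectured in 1992 that a quadrangle of even order has no point regular automorphism group. Feng \cite{Feng} proved this using an expander bound, the structure of solvable linear groups and several numerical case checks. Ott \cite{Ott2} gave an independent proof, which works with representations over local rings and twists irreducible characters by linear ones. Nelson and Swartz \cite{NS} extended his method to partial difference sets. Our description of Ott's two papers is taken from the accounts in \cite{Feng,NS,Thas}.

We give short proofs of both theorems in full generality.

\begin{thm}\label{thm_skew}
Let $\cS$ be a skew translation generalized quadrangle of even order $s$ with elation group $G$. Then $G$ is an elementary abelian $2$-group. In particular, $\cS$ is a translation generalized quadrangle.
\end{thm}

\begin{thm}\label{thm_reg}
If $s$ is even, then no automorphism group of a generalized quadrangle of order $s$ is regular on points.
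\end{thm}

No result of \cite{Feng,Ott1,Ott2} is assumed. Apart from textbook facts on finite groups and their complex characters, we quote only the standard description of an elation group by a $4$-gonal family and, for Theorem \ref{thm_reg}, the theorem of Feit and Thompson \cite{FT} that finite groups of odd order are solvable. The proof in \cite{Feng} uses the latter as well.

The paper is arranged as follows. In Section 2.1 we derive a group ring identity for a transversal $R$ of the group of symmetries. In Section 2.2 we pass, as Ott does, to a quotient of $G$ whose Frattini subgroup has order $2$. Squaring in this quotient is a quadratic form that vanishes on $R$; such forms also appear in \cite{BGS}. The new ingredient is the pair of evaluations \eqref{eqn_first} and \eqref{eqn_second}, which take the place of Ott's four steps. The parity contradiction that ends Lemma \ref{lem_centre} is a version of the one found by Feng. In Section 3.1 we determine the exact number of points that a fixed-point-free automorphism of prime order moves to a collinear point. The principle behind this is classical, and its sources are given there. In Section 3.2 we apply the formula to the elements of a minimal normal subgroup, and Theorem \ref{thm_reg} follows at once.

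For a subset $X$ of a group $G$ we put $X^\#=X\setminus\{1\}$, and we identify $X$ with the sum of its elements in the group ring $\Z[G]$. Functions on $G$ are extended linearly to $\Z[G]$, so that $f(X)=\sum_{x\in X}f(x)$. The Frattini subgroup of $G$ is denoted by $\Phi(G)$. If $G$ is a $2$-group, then $\Phi(G)$ is generated by the squares and contains all commutators.

\section{Skew translation generalized quadrangles}

Let $\cS$ be a skew translation generalized quadrangle of even order $s$, with base point $P$ and elation group $G$. Then $|G|=s^3$. Choose a point not collinear with $P$, and let $\ell_0,\ldots,\ell_s$ be the lines on it. Let $A_i$ be the stabilizer of $\ell_i$ in $G$, and $A_i^*$ the stabilizer of the point of $\ell_i$ collinear with $P$. These subgroups form a $4$-gonal family (see \cite{Kantor} and \cite[Section~8.2]{FGQ}). This means that $A_i\le A_i^*$, $|A_i|=s$, $|A_i^*|=s^2$, and
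\begin{enumerate}
\item[(K1)] $A_iA_j\cap A_k=1$ whenever $i,j,k$ are distinct;
\item[(K2)] $A_i^*\cap A_j=1$ whenever $i\ne j$.
\end{enumerate}

Let $U$ be the kernel of the action of $G$ on the points collinear with $P$. It is a normal subgroup contained in every $A_i^*$, and $|U|\ge s$ by hypothesis. For $i\ne j$, (K2) gives $A_i^*A_j=G$, and hence $|A_i^*\cap A_j^*|=s$. Therefore
\[
|U|=s,\qquad A_i^*\cap A_j^*=U\ \ (i\ne j),\qquad A_i\cap U=1,\qquad A_i^*=A_iU.
\]

\subsection{The transversal $R$}

Put $R:=A_0\cup\cdots\cup A_s$. The first lemma is the classical fact that a group with a spread is elementary abelian \cite{Andre}, and we include the proof.

\begin{lemma}\label{lem_spread}
The set $R$ is a transversal of $U$ in $G$, and the groups $G/U$ and $A_0,\ldots,A_s$ are elementary abelian $2$-groups. In particular, $G$ is a $2$-group and $\Phi(G)\le U$.
\end{lemma}
\begin{proof}
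The group $W=G/U$ has order $s^2$. Its $s+1$ subgroups $W_i=A_i^*/U\cong A_i$ have order $s$ and meet pairwise trivially. So they cover $W$, the set $R$ is a transversal, and $W=W_iW_j$ for $i\ne j$.

Suppose that $x\in W_i^\#$ has a conjugate $x^w\in W_j$ with $j\ne i$. Writing $w=yz$ with $y\in W_i$ and $z\in W_j$, we get $x^y\in W_i\cap W_j$, which is absurd. Thus the $W_i$ are normal, and distinct ones commute. Let $x\in W_0$ be an involution. For $y\notin W_0$, the elements $y$ and $xy$ lie in different subgroups $W_j$ and have the same square, so $y^2=1$. Hence $W=W_1\times W_2$ has exponent $2$.
\end{proof}

The next lemma says that $R$ is a difference set relative to $U$. It comes from the usual partition of $G$ attached to a $4$-gonal family, as does \cite[Lemma~2.1]{Feng}.

\begin{lemma}\label{lem_R2}
In $\Z[G]$ we have $R^2=s^2+s(G-U)$.
\end{lemma}
\begin{proof}
Fix $i$. By (K1) and (K2), the set $A_i^*$ and the $s$ sets $A_iA_j^\#$ with $j\ne i$ are pairwise disjoint. Their sizes add up to $s^2+s\cdot s(s-1)=|G|$, so
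\[
A_iR=sA_i+G-A_i^*.
\]
Sum over $i$, using $\sum_iA_i=R+s$ and $\sum_iA_i^*=(R+s)U=G+sU$. The result is $(R+s)R=s(R+s)+sG-sU$.
\end{proof}

\begin{corollary}\label{cor_xi}
Let $\xi:G\to\{\pm1\}$ be a homomorphism.
\begin{enumerate}
\item[(1)] If $\xi$ is trivial, then $\xi(R)=s^2$.
\item[(2)] If $\xi$ is nontrivial, then $|\xi(R)|\le s$, and $\xi(R)=0$ if and only if $U\le\ker\xi$.
\item[(3)] If $A_i\le\ker\xi$ for some $i$, then $\xi(R)\ge0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is clear. For a subgroup $H$, the sum $\xi(H)$ is $|H|$ if $H\le\ker\xi$ and $0$ otherwise. So (2) follows from $\xi(R)^2=s^2-s\,\xi(U)$, and (3) follows from $\xi(R)=\sum_j\xi(A_j)-s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_skew}}

Suppose that $G$ is not elementary abelian, so that $\Phi:=\Phi(G)\ne1$. Since $G$ is a $2$-group, $\Phi$ has a subgroup $M$ of index $2$ that is normal in $G$. For $g,h\in G$ define
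\[
\sigma(g):=\begin{cases}1&\text{if }g^2\in M,\\-1&\text{otherwise,}\end{cases}
\qquad
\beta_g(h):=\begin{cases}1&\text{if }[g,h]\in M,\\-1&\text{otherwise.}\end{cases}
\]
All squares and commutators of $G/M$ lie in the central subgroup $\Phi/M$ of order $2$. Hence $\beta_g(h)=\beta_h(g)$ is multiplicative in each variable, and
\begin{equation}\label{eqn_quad}
\sigma(gh)=\sigma(g)\sigma(h)\beta_g(h).
\end{equation}
Let $Z$ be the preimage in $G$ of the centre of $G/M$. Thus $g\in Z$ if and only if $\beta_g$ is trivial, and $\Phi\le U\cap Z$.

The function $\sigma$ is not identically $1$, because the squares generate $\Phi$. On the other hand, $\sigma=1$ on $R$ by Lemma \ref{lem_spread}. So \eqref{eqn_quad} gives
\begin{equation}\label{eqn_key}
\sigma(gR)=\sigma(g)\beta_g(R)\qquad\text{for all }g\in G.
\end{equation}
We shall sum \eqref{eqn_key} first over $R$ and then over a coset of $U$.

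\begin{lemma}\label{lem_centre}
We have $\sigma(z)=1$ for all $z\in U\cap Z$.
\end{lemma}
\begin{proof}
Suppose that $\sigma(z)=-1$ for some $z\in U\cap Z$. Multiplication by $z$ preserves $G$ and $U$ and changes the sign of $\sigma$, so $\sigma(G)=\sigma(U)=0$. By \eqref{eqn_key} and Lemma \ref{lem_R2},
\begin{equation}\label{eqn_first}
\sum_{a\in R}\beta_a(R)=\sigma(R^2)=s^2+s\bigl(\sigma(G)-\sigma(U)\bigr)=s^2.
\end{equation}
The term $a=1$ already equals $s^2$. The other terms are nonnegative by Corollary \ref{cor_xi}(3), because each $A_i$ is abelian. So they all vanish. By Corollary \ref{cor_xi}, every $a\in R^\#$ therefore satisfies $a\notin Z$ and $U\le\ker\beta_a$. For $u\in U$ it follows that $\beta_u(R)=s^2$, and hence that $u\in Z$. Since $G=UR$, we conclude that $Z=U$.

In particular $G/M$ is nonabelian. Let $\rho$ be an irreducible complex representation of $G$ of degree $m>1$ with $M$ in its kernel, and let $\chi$ be its character. By Schur's lemma, the elements of $U$ act as scalars. An element $c\in\Phi\setminus M$ acts as $-I$, since $G/\Phi$ is abelian. Each $g\notin U$ is conjugate to $gc$ modulo $M$, so $\chi(g)=0$. Thus
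\[
s^3=\sum_{g\in G}|\chi(g)|^2=sm^2,
\]
and $m=s$. Also $\rho(G)=\rho(U)=0$, because $c\in U$. By Lemma \ref{lem_R2}, the $s\times s$ matrix $T=\rho(R)/s$ satisfies $T^2=I$. Its trace is a sum of $s$ terms $\pm1$, and so is even. But $R\cap U=\{1\}$, so the trace is $\chi(1)/s=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_skew}]
For every $g\in G$, the sets $hR$ with $h\in gU$ partition $G$. By \eqref{eqn_key},
\begin{equation}\label{eqn_second}
\sigma(G)=\sum_{h\in gU}\sigma(h)\beta_h(R).
\end{equation}
By Corollary \ref{cor_xi}, the terms with $h\notin Z$ have absolute value at most $s$. Take $g=1$. The terms with $h\in U\cap Z$ equal $s^2$ by Lemma \ref{lem_centre}, and there are at least $|\Phi|\ge2$ of them. Hence
\[
\sigma(G)\ge 2s^2-s(s-2)>s^2.
\]
This has two consequences. First, $\sigma=1$ on $Z$, because $\sigma(G)=\sigma(zG)=\sigma(z)\sigma(G)$ for $z\in Z$. Second, every coset $gU$ meets $Z$, since otherwise \eqref{eqn_second} would give $\sigma(G)\le s^2$. In particular, $|Z|\ge s^2$.

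Now let $g\in G$ be arbitrary. Using Corollary \ref{cor_xi} once more, we find
\[
s^3\,|gR\cap Z|=\sum_{a\in R}\beta_{ga}(G)=\sum_{h\in G}\beta_h(g)\beta_h(R)\ge s^2|Z|-s(s^3-|Z|)>0.
\]
So $g=za$ for some $z\in Z$ and $a=a^{-1}\in R$, and therefore $\sigma(g)=\sigma(z)\sigma(a)=1$. Thus $\sigma$ is identically $1$. This contradiction proves the theorem.
\end{proof}

\section{Generalized quadrangles with a point regular group of automorphisms}

Let $\cS$ be a generalized quadrangle of even order $s$ with point set $\cP$. It has $v=(s+1)(s^2+1)$ points, and the integers $2s$, $s+1$ and $s^2+1$ are pairwise coprime.

Let $D$ be the matrix indexed by $\cP$ with $D(x,y)=1$ if $x$ and $y$ are equal or collinear, and $D(x,y)=0$ otherwise. Let $J$ be the all-one matrix. Every row of $D$ has $k=s^2+s+1$ ones. Two distinct rows have $s+1$ ones in common, whether or not the corresponding points are collinear. Hence
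\begin{equation}\label{eqn_D}
D^2=s^2I+(s+1)J.
\end{equation}
For an automorphism $g$ without fixed points, let $\cP_2(g)$ be the set of points $x$ that are collinear with $x^g$.

\subsection{The exact value of $|\cP_2(g)|$}

Benson's theorem \cite[1.9.1]{FGQ} determines $|\cP_2(g)|$ modulo $2s$. The next lemma lets us replace this congruence by an equality. It is a special case of the classical fact that the character of a projective module vanishes on $p$-singular elements \cite[Section~16.2]{Serre}. A more general trace formula for strongly regular graphs, which allows fixed points, is due to Ishida \cite[Proposition~4.4]{Ishida}. Reduction of eigenspaces modulo $p$ also underlies Ott's method, cf. \cite[Section~3.2]{NS}. We give a direct proof by the rotation argument familiar from Fermat's little theorem. Write $\Z_{(p)}$ for the ring of rational numbers whose denominator is prime to $p$.

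\begin{lemma}\label{lem_trace}
Let $g$ be a fixed-point-free permutation of prime order $p$ of a finite set $\Omega$. Let $E$ be a matrix over $\Z_{(p)}$, indexed by $\Omega$, such that $E^2=E$ and $E(x^g,y^g)=E(x,y)$ for all $x,y$. Then $\sum_{x\in\Omega}E(x,x^g)=0$.
\end{lemma}
\begin{proof}
Call the sum $\tau$, and let $q>1$ be a power of $p$. Since $E=E^q$,
\[
\tau=\sum_{(x_1,\ldots,x_q)\in\Omega^q}E(x_1,x_2)\cdots E(x_{q-1},x_q)E(x_q,x_1^g).
\]
The summand is invariant under the permutation
\[
\pi:(x_1,\ldots,x_q)\mapsto(x_2,\ldots,x_q,x_1^g)
\]
of $\Omega^q$. The power $\pi^q$ applies $g$ to every coordinate, so it has order $p$ and no fixed point. Every orbit of $\pi$ therefore has length $pq$, and $\tau\in pq\,\Z_{(p)}$. As $q$ is arbitrary, $\tau=0$.
\end{proof}

\begin{proposition}\label{prop_exact}
Let $g$ be an automorphism of $\cS$ of prime order $p$ that fixes no point. Then
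\[
|\cP_2(g)|=\begin{cases}(s+1)^2&\text{if }p\mid s+1,\\ s^2+1&\text{if }p\mid s^2+1.\end{cases}
\]
\end{proposition}
\begin{proof}
Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. The asserted value is then $n:=k+\epsilon s$. Consider
\[
E:=\frac12I+\frac{\epsilon}{2s}\Bigl(D-\frac nvJ\Bigr).
\]
This matrix annihilates the all-one vector. On the orthogonal complement of that vector it acts as $\frac12(I+\epsilon D/s)$, and there $D^2=s^2I$ by \eqref{eqn_D}. So $E^2=E$.

The fraction $n/v$ equals $(s+1)/(s^2+1)$ in the first case and $1/(s+1)$ in the second. In both cases $E$ has entries in $\Z_{(p)}$. Lemma \ref{lem_trace} now gives
\[
0=\sum_{x\in\cP}E(x,x^g)=\frac{\epsilon}{2s}\bigl(|\cP_2(g)|-n\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_reg}}

Suppose that an automorphism group $G$ is regular on $\cP$. Its order $v$ is odd, so $G$ is solvable by \cite{FT}. A minimal normal subgroup $N$ of $G$ is therefore an elementary abelian $p$-group, where $p$ divides exactly one of $s+1$ and $s^2+1$.

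Let $g\in N^\#$. The centralizer $C_G(g)$ preserves $\cP_2(g)$ and acts semiregularly on it. Hence
\begin{equation}\label{eqn_div}
|C_G(g)|\ \text{ divides }\ \gcd\bigl(v,\,|\cP_2(g)|\bigr).
\end{equation}

Suppose first that $p\mid s+1$, so that $|N|$ divides $s+1$. By \eqref{eqn_div} and Proposition \ref{prop_exact}, $|C_G(g)|$ divides $s+1$. The conjugacy class of $g$ then has at least $s^2+1$ elements, which is too many to lie in $N$.

Therefore $p\mid s^2+1$, and we can write $s^2+1=\lambda|N|$ for a positive integer $\lambda$. This time $|C_G(g)|$ divides $s^2+1$, so every conjugacy class of $G$ contained in $N^\#$ has size divisible by $s+1$. Thus $|N|\equiv1\pmod{s+1}$. It follows that $|N|>s+1$, so that $\lambda<s$, and that
\[
\lambda\equiv s^2+1\equiv2\pmod{s+1}.
\]
Hence $\lambda=2$, which is impossible because $s^2+1$ is odd. This proves Theorem \ref{thm_reg}.\qed

\begin{thebibliography}{99}

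\bibitem{Andre} J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe, \emph{Math. Z.} 60 (1954), 156--186.

\bibitem{BGS} J. Bamberg, S. P. Glasby and E. Swartz, AS-configurations and skew-translation generalised quadrangles, \emph{J. Algebra} 421 (2015), 311--330.

\bibitem{FT} W. Feit and J. G. Thompson, Solvability of groups of odd order, \emph{Pacific J. Math.} 13 (1963), 775--1029.

\bibitem{Feng} T. Feng, On finite generalized quadrangles of even order, arXiv:2206.11437.

\bibitem{Ghinelli} D. Ghinelli, Regular groups on generalized quadrangles and nonabelian difference sets with multiplier $-1$, \emph{Geom. Dedicata} 41 (1992), 165--174.

\bibitem{Ishida} Y. Ishida, No involutions in the missing Moore graph, arXiv:2606.29183.

\bibitem{Kantor} W. M. Kantor, Generalized quadrangles associated with $G_2(q)$, \emph{J. Combin. Theory Ser. A} 29 (1980), 212--219.

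\bibitem{NS} S. R. Nelson and E. Swartz, Character theoretic techniques for nonabelian partial difference sets, arXiv:2507.23039.

\bibitem{Ott1} U. Ott, paper of 2021 on skew translation quadrangles of even order, as cited in \cite{Feng} and \cite{Thas}.

\bibitem{Ott2} U. Ott, On generalized quadrangles with a group of automorphisms acting regularly on the point set, difference sets with $-1$ as multiplier and a conjecture of Ghinelli, \emph{European J. Combin.}

\bibitem{Payne} S. E. Payne, Skew-translation generalized quadrangles, in: \emph{Proceedings of the Sixth Southeastern Conference on Combinatorics, Graph Theory, and Computing}, Boca Raton, 1975.

\bibitem{FGQ} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles}, second edition, European Mathematical Society, Z\"urich, 2009.

\bibitem{Serre} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Springer, New York, 1977.

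\bibitem{Thas} K. Thas, A question of Frohardt on $2$-groups, skew translation quadrangles of even order and cyclic STGQs, arXiv:1802.03999.

\end{thebibliography}

\end{document}
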